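\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aqnw}{\mathcal{A}_q(\mathfrak{n}(w))}
\newcommand{\Cw}{\mathcal{C}_w}
\newcommand{\s}{\mathcal{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Dominant words of flag minors via extremal weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

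\begin{abstract}
We give a short proof of Casbi's formula for the dominant words of the cluster variables in the seeds of $\Aqnw$ attached to Lyndon orderings. The dominant word of a flag minor is the greatest word in the Chevalley generators that does not kill an extremal weight vector, and we compute it one root string at a time. Apart from the facts on Lyndon words needed to state the formula, the proof uses only elementary representation theory of the Lie algebra $\g$. It applies to every finite type, every dominant weight and every ordering of the simple roots.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin-Zelevinsky \cite{FZ} are generated by elements called \textit{cluster variables}, obtained from an initial \textit{seed} by repeated mutation. In a \textit{monoidal categorification} in the sense of Hernandez-Leclerc \cite{HL}, each cluster variable is the class of a simple object, and one would like to know which one. Let $\g$ be a simply-laced Lie algebra of finite type and $w$ an element of its Weyl group. Geiss-Leclerc-Schr\"oer \cite{GLS2} attached a seed $\s^{\bw}$ of the quantum coordinate ring $\Aqnw$ to each reduced expression $\bw=(i_1,\ldots,i_N)$ of $w$. Its cluster variables $x_1,\ldots,x_N$ are flag minors. Kang-Kashiwara-Kim-Oh \cite{KKKO} categorified this cluster structure by a category $\Cw$ of modules over quiver Hecke algebras.

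Once the set $I$ indexing the simple roots is totally ordered, the simple modules $L(\mu)$ are labeled by \textit{dominant words} $\mu$ \cite{KR}. These are the non-increasing products of the \textit{good Lyndon words} $\ell(\beta)$, where $\beta$ runs over the positive roots. Comparing the words $\ell(\beta)$ lexicographically gives a total order $<$ on positive roots. The main result of \cite{C2}, from which Casbi derives his description of the Newton-Okounkov simplices of seeds, is the following formula.

\begin{thm*}[{\cite[Theorem 3.7]{C2}}; cf. Theorem~\ref{main}]
Let $\bw$ be the reduced expression of $w$ corresponding to $<$, meaning that the roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ satisfy $\beta_1<\cdots<\beta_N$. Then $x_k=[L(\mu_k)]$ with
$$\mu_k=\ell(\beta_N)^{c_N}\cdots\ell(\beta_1)^{c_1},\qquad
c_j=\begin{cases}1&\text{if $j\leq k$ and $i_j=i_k$,}\\ 0&\text{otherwise.}\end{cases}$$
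\end{thm*}

A case in type $A_n$ had been treated in \cite{C1}. The proof in \cite{C2} deduces the general formula from a result of Kashiwara-Kim \cite[Proposition 3.14]{KK} on $g$-vectors, which depends on $R$-matrices and on the categorification theorem. Other routes pass through the Lusztig parameters, or cuspidal decompositions, of minors. These were obtained by Kimura \cite[Section 6]{Ki} with quantum PBW bases, and by Kashiwara-Kim-Oh-Park \cite[Proposition 4.6, Corollary 4.7]{KKOP} with the theory of cuspidal modules. Recently Bi \cite[Section 3]{Bi} gave a short induction based on the bicrystal $B(\infty)$ and Saito reflections. These works cover Kac-Moody types, which we do not consider. To extract a dominant word from them, one must further compare Lusztig's parametrization with the Lyndon one, as in Leclerc's work \cite{Le}.

In this paper we compute the word directly, inside the irreducible $\g$-module $V(\lambda)$. For an extremal weight $\nu$ of $V(\lambda)$, let $\mu(\nu)$ be the greatest word in the Chevalley generators that does not kill a nonzero vector of weight $\nu$. The word $\mu_k$ is of this form, and the theorem follows by iterating one rule.

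\begin{prop*}[cf. Proposition~\ref{key}]
If $\beta$ is the greatest positive root such that $a:=-\langle\nu,\beta^\vee\rangle$ is positive, then $\mu(\nu)=\ell(\beta)^a\,\mu(s_\beta\nu)$.
\end{prop*}

The proof compares two bounds. The word $\mu(\nu)$ cannot be too large, because no weight of $V(\lambda)$ is longer than $\nu$. It cannot be too small, because the $a$th power of a root vector of weight $\beta$ does not kill the extremal vector. We quote only the definition of $x_k$ as a minor and the standard facts on dominant words recalled in Section~\ref{background}, all of which already enter the statement. The argument involves no quantum PBW bases, crystals, cuspidal modules, $R$-matrices or mutations.

Both bounds have precedents. The weight constraint behind the first is the one in \cite[Lemma 4.4]{KKOP}. The second uses a weak form of the triangularity of Lalonde-Ram \cite{LR}. Reading off exponents along successive root strings is also the idea of the PBW-strings of Caldero-Marsh \cite{CM}, and is close to the essential monomials of Fang-Fourier-Littelmann \cite{FFL}. Our contribution is to combine the two bounds at the level of words, where nothing else is needed.

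The statement in \cite{C2} presupposes that some reduced expression of $w$ corresponds to $<$. This holds for the longest element, but not for every pair $(w,<)$; see Example~\ref{counter}. We prove the theorem for all pairs where such an expression exists. The Proposition computes the dominant words of $\s^{\bw}$ in the other cases too.

The paper is organized as follows. Section~\ref{background} contains reminders on dominant words and flag minors. Section~\ref{proofsection} contains the whole proof of the theorem. In Section~\ref{applications} we briefly recover the two other theorems announced in \cite{C2}, on normal fans and on a colored hook formula.

\section{Dominant words and flag minors}\label{background}

\subsection{Reminders on dominant words}

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ $(i\in I)$. We write $\Phi_+$ for the set of positive roots, $W$ for the Weyl group and $(\cdot,\cdot)$ for a $W$-invariant scalar product. Let $U=\bigoplus_\gamma U_\gamma$ be the enveloping algebra of the positive part of $\g$, graded by weight, with Chevalley generators $e_i$.

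Fix a total order on $I$. Words on $I$ are ordered lexicographically, a proper prefix being smaller than the word itself. A nonempty word is \textit{Lyndon} if it is smaller than each of its nonempty proper suffixes. For a word $\bj=j_1\cdots j_m$ we put
$$\wt(\bj):=\alpha_{j_1}+\cdots+\alpha_{j_m},\qquad e_{\bj}:=e_{j_m}\cdots e_{j_1}\in U_{\wt(\bj)},$$
so that the first letter acts first. The \textit{highest word} of a nonzero linear form $f$ on $U_\gamma$ is the greatest word $\bj$ of weight $\gamma$ with $f(e_{\bj})\neq0$. A word is \textit{dominant} if it is the highest word of such a form.

\begin{thm}\label{lyndon}
\leavevmode
\begin{enumerate}
\item \textup{(Lalonde-Ram \cite{LR}; see also \cite[Section 3]{Le}.)} The weight is a bijection from the set of dominant Lyndon words onto $\Phi_+$. Denote its inverse by $\ell$. The dominant words are exactly the products $\ell(\gamma_1)\cdots\ell(\gamma_r)$ with $\ell(\gamma_1)\geq\cdots\geq\ell(\gamma_r)$, and this factorization is unique.
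\item \textup{(Rosso; see \cite[Proposition 26]{Le}.)} Write $\gamma<\delta$ when $\ell(\gamma)<\ell(\delta)$. This order on $\Phi_+$ is convex: if $\gamma<\delta$ and $\gamma+\delta$ is a root, then $\gamma<\gamma+\delta<\delta$.
\end{enumerate}
\end{thm}

We shall use convexity in the following form:
\begin{equation}\label{convex}
\text{if $\beta,\gamma_1,\ldots,\gamma_r\in\Phi_+$ and $\beta=\gamma_1+\cdots+\gamma_r$, then $\beta\leq\max_t\gamma_t$.}
\end{equation}
Indeed, suppose $r\geq2$ and choose $t$ with $(\beta,\gamma_t)>0$. Then $\beta-\gamma_t$ is a positive root and $\beta<\max(\gamma_t,\beta-\gamma_t)$, so \eqref{convex} follows by induction on $r$.

A finite-dimensional graded module $M$ over a quiver Hecke algebra defines the linear form $e_{\bj}\mapsto\dim e(\bj)M$, where the $e(\bj)$ are the standard idempotents. This form is the class $[M]$ at $q=1$. The simple modules, up to shift, give a basis of the graded dual of $U$ \cite{KL}, and their highest words are pairwise distinct \cite[Theorem 7.2]{KR}. Hence the dominant words defined above are the highest words of simple modules, as in \cite{KR,C2}. The simple module with highest word $\mu$ is denoted $L(\mu)$.

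\subsection{Extremal vectors and flag minors}\label{minors}

Fix a dominant integral weight $\lambda$, and let $V(\lambda)$ be the irreducible $\g$-module of highest weight $\lambda$. For $\nu\in W\lambda$, the weight space of weight $\nu$ is a line $\mathbb{C}v_\nu$. Let $\gamma\in\Phi_+$, let $e_\gamma\in U_\gamma$ be a root vector, and let $c\geq1$ be an integer. We need two elementary facts:
\begin{align}
&\text{if $\nu+c\gamma$ is a weight of $V(\lambda)$, then $c\leq-\langle\nu,\gamma^\vee\rangle$;}\label{upper}\\
&\text{if $c=-\langle\nu,\gamma^\vee\rangle$, then $e_\gamma^{\,c}\,v_\nu\neq0$.}\label{lower}
\end{align}
The first is the inequality $|\nu+c\gamma|^2\leq|\lambda|^2=|\nu|^2$. The second is $\mathfrak{sl}_2$-theory.

The \textit{minor} $D(\nu,\lambda)$ is the linear form on $U_{\lambda-\nu}$ given by $u\,v_\nu=D(\nu,\lambda)(u)\,v_\lambda$. It is defined up to a nonzero scalar. For a reduced expression $\bw=(i_1,\ldots,i_N)$, set $w_k:=s_{i_1}\cdots s_{i_k}$ and $\beta_k:=w_{k-1}\alpha_{i_k}$. Recall that $\beta_1,\ldots,\beta_k$ are exactly the positive roots that $w_k^{-1}$ makes negative.

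When $\g$ is simply-laced, the $k$th cluster variable of $\s^{\bw}$ is by definition the quantum analogue of $D(w_k\varpi_{i_k},\varpi_{i_k})$, and it specializes to this form at $q=1$; see \cite{GLS2}, \cite[Section 11.2]{KKKO} or \cite[Section 1]{KK}. So if $x_k=[L(\mu_k)]$, then
\begin{equation}\label{defmu}
\text{$\mu_k$ is the highest word of $D(w_k\varpi_{i_k},\varpi_{i_k})$.}
\end{equation}

\section{Seeds associated with Lyndon orderings}\label{proofsection}

In this section $\g$ is of any finite type and the order on $I$ is arbitrary.

\subsection{A lemma on good Lyndon words}

\begin{lem}\label{words}
Let $\beta\in\Phi_+$ and $\ell:=\ell(\beta)$.
\begin{enumerate}
\item A product of words that are all smaller than $\ell$ is smaller than $\ell$.
\item The space $U_\beta$ is spanned by the $e_{\bu}$ with $\wt(\bu)=\beta$ and $\bu\geq\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
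(1) We argue by induction on the number of factors of the product $\bu_1\cdots\bu_r$. We may assume that the factors are nonempty, and the case $r=0$ is clear. If $\bu_1$ is not a prefix of $\ell$, the inequality $\bu_1<\ell$ already decides the comparison. Otherwise $\ell=\bu_1\bt$ for a nonempty proper suffix $\bt$. Then $\bu_2\cdots\bu_r<\ell<\bt$, and so $\bu_1\cdots\bu_r<\bu_1\bt=\ell$.

(2) If not, some nonzero form on $U_\beta$ vanishes on all these elements. Its highest word is a dominant word of weight $\beta$ smaller than $\ell$. Its first Lyndon factor, hence each of its Lyndon factors, is then smaller than $\ell$. Thus $\beta$ is a sum of roots smaller than $\beta$, contradicting \eqref{convex}.
\end{proof}

\subsection{The highest word of a minor}

Let $\nu\in W\lambda$. Call a word $\bj$ \textit{admissible for $\nu$} if $e_{\bj}v_\nu\neq0$. In that case $\nu+\wt(\bj)$ is a weight of $V(\lambda)$, and every prefix of $\bj$ is admissible. There are finitely many admissible words, the empty word among them. We set
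$$\mu(\nu):=\text{the greatest word admissible for $\nu$.}$$
Appending a letter increases a word, so the nonzero vector $e_{\mu(\nu)}v_\nu$ is killed by every $e_i$. It is therefore a multiple of $v_\lambda$. Hence $\mu(\nu)$ is the highest word of $D(\nu,\lambda)$, and in particular it is dominant. Note that $\mu(\lambda)$ is empty.

\begin{prop}\label{key}
Let $\nu\in W\lambda$ and $\beta\in\Phi_+$. Assume that $a:=-\langle\nu,\beta^\vee\rangle\geq0$ and that $\langle\nu,\gamma^\vee\rangle\geq0$ for every positive root $\gamma>\beta$. Then
$$\mu(\nu)=\ell(\beta)^a\,\mu(s_\beta\nu).$$
\end{prop}

\begin{proof}
There is nothing to prove if $a=0$. Assume $a\geq1$, so that $\nu\neq\lambda$, and write $\mu:=\mu(\nu)$ and $\ell:=\ell(\beta)$.

The first Lyndon factor $\ell(\gamma)$ of $\mu$ is admissible. By \eqref{upper} we have $\langle\nu,\gamma^\vee\rangle<0$, and so $\gamma\leq\beta$. Thus
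$$\mu=\ell^{\,c}\mu',$$
where $c\geq0$ and $\mu'$ is a product of words smaller than $\ell$. Since $\ell^{\,c}$ is admissible, \eqref{upper} also gives $c\leq a$.

By Lemma~\ref{words}(2), $e_\beta^{\,a}$ is a linear combination of elements $e_{\bu_1\cdots\bu_a}$, where each $\bu_t$ has the same length as $\ell$ and $\bu_t\geq\ell$. By \eqref{lower}, one of the words $\bu_1\cdots\bu_a$ is admissible, whence $\mu\geq\ell^{\,a}$. On the other hand $\mu'<\ell$ by Lemma~\ref{words}(1), whence $\mu<\ell^{\,c+1}$. This forces $c=a$.

Finally, $e_{\ell^a}v_\nu$ is nonzero of weight $\nu+a\beta=s_\beta\nu$, so it is a multiple of $v_{s_\beta\nu}$. A word $\bt$ is thus admissible for $s_\beta\nu$ if and only if $\ell^{\,a}\bt$ is admissible for $\nu$. The maximality of $\mu$ gives $\mu'=\mu(s_\beta\nu)$.
\end{proof}

\subsection{The dominant words of the seed $\s^{\bw}$}

\begin{thm}\label{main}
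Let $\bw=(i_1,\ldots,i_N)$ be a reduced expression such that $\beta_1<\cdots<\beta_N$. For every dominant integral weight $\lambda$ and every $0\leq k\leq N$,
$$\mu(w_k\lambda)=\ell(\beta_k)^{a_k}\cdots\ell(\beta_1)^{a_1},\qquad\text{where } a_j:=\langle\lambda,\alpha_{i_j}^\vee\rangle .$$
In particular, if $\g$ is simply-laced, the dominant word $\mu_k$ of the $k$th cluster variable of $\s^{\bw}$ is the decreasing product of the words $\ell(\beta_j)$ with $j\leq k$ and $i_j=i_k$.
\end{thm}

\begin{proof}
The case $k=0$ is clear. Let $k\geq1$ and $\nu:=w_k\lambda$. A positive root $\gamma>\beta_k$ is none of $\beta_1,\ldots,\beta_k$, so $w_k^{-1}\gamma$ is positive and $\langle\nu,\gamma^\vee\rangle\geq0$. Since $w_k^{-1}\beta_k=-\alpha_{i_k}$, we have $-\langle\nu,\beta_k^\vee\rangle=a_k\geq 0$ and $s_{\beta_k}\nu=w_{k-1}\lambda$. Proposition~\ref{key} gives
$$\mu(w_k\lambda)=\ell(\beta_k)^{a_k}\,\mu(w_{k-1}\lambda),$$
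and we conclude by induction. For the last assertion, take $\lambda=\varpi_{i_k}$ and use \eqref{defmu}.
\end{proof}

\begin{rk}\label{general}
Any $\nu\in W\lambda$ other than $\lambda$ pairs negatively with some positive root. Proposition~\ref{key} applies to the greatest such root $\beta$, and $\lambda-s_\beta\nu$ has smaller height than $\lambda-\nu$. Repeating this step computes $\mu(\nu)$. It therefore gives the dominant words of $\s^{\bw}$ for every reduced expression $\bw$, whether or not it corresponds to $<$.
\end{rk}

\begin{ex}
Take $\g$ of type $A_3$, the order $1<2<3$ and $\bw=(1,2,3,1,2)$. The words $\ell(\beta_k)$ are $1,12,123,2,23$, and the theorem gives $\mu_5=23\cdot12$. To see this directly, realize $V(\varpi_2)$ as $\Lambda^2\mathbb{C}^4$ with $e_iy_{i+1}=y_i$. Applying at each step the greatest generator that does not kill the vector, we get
$$y_3\wedge y_4\xrightarrow{\ e_2\ }y_2\wedge y_4\xrightarrow{\ e_3\ }y_2\wedge y_3\xrightarrow{\ e_1\ }y_1\wedge y_3\xrightarrow{\ e_2\ }y_1\wedge y_2 .$$
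\end{ex}

\begin{ex}\label{counter}
Take $\g$ of type $A_2$, the order $1<2$ and $w=s_2s_1$. The only reduced expression of $w$ has $\beta_1=\alpha_2>\beta_2=\alpha_1+\alpha_2$, so it does not correspond to $<$. Remark~\ref{general} gives $\mu_2=21$, whereas $\ell(\beta_2)=12$. The assumption on $\bw$ in Theorem~\ref{main} thus cannot be dropped.
\end{ex}

\section{Normal fans and colored hook formulas}\label{applications}

Nothing in this section is used above. We assume that $\g$ is simply-laced and write $\mathcal{A}$ for the cluster algebra $\Aqnw$ at $q=1$, with frozen variables not inverted. It is a subalgebra of the graded dual of $U$, its cluster variables are homogeneous, and its exchange matrices have full rank \cite{GLS1,GLS2}.

\subsection{The normal fan of $\Delta_{\s}$}

The following is a condensed form of the deduction in \cite[Section 5]{C2}. Let $\bw$ be as in Theorem~\ref{main}. For a homogeneous $f\neq0$ in $\mathcal{A}$, let $\Psi(f)\in\mathbb{Z}^{\Phi_+}$ record the multiplicities of the $\ell(\beta)$ in the highest word of $f$. By Lemma~\ref{words}(1), the order on dominant words becomes the lexicographic order on $\mathbb{Z}^{\Phi_+}$, read from the greatest root.

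In terms of words, the product of $\mathcal{A}$ is the shuffle product. The greatest shuffle of two words is obtained by merging their Lyndon factors in non-increasing order \cite[Section 6.2]{GR}, and lowering either word while keeping its length lowers every shuffle. Hence $\Psi(fg)=\Psi(f)+\Psi(g)$.

Identify $\mathbb{Z}^N$ with the sublattice supported on $\beta_1,\ldots,\beta_N$. Let $\varepsilon_1,\ldots,\varepsilon_N$ be its standard basis and put $\varepsilon_{N+1}:=0$. Let $j_+$ be the next occurrence of $i_j$ in $\bw$ after $j$, or $N+1$ if there is none. Set $h:=\sum_j\hgt(\beta_j)\varepsilon_j$, and let $\pi$ be the orthogonal projection of $\mathbb{R}^N$ onto $h^\perp$.

For a seed $\s=((x_j),(b_{ij}))$, put $m_j:=\Psi(x_j)$, and let $\eta_k$ be the lexicographic sign of $\sum_ib_{ik}m_i$. The simplex $\Delta_{\s}$ is the convex hull of the points $m_j/\hgt(\wt(x_j))$. Following \cite{C2}, define $n_j:=\pi(\varepsilon_j-\varepsilon_{j_+})$ for the seed $\s^{\bw}$, and under mutation in the direction $k$ put
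\begin{equation}\label{mutation}
n_k':=-n_k,\qquad n_j':=n_j+[\eta_kb_{jk}]_+\,n_k\quad(j\neq k),
\end{equation}
where $[b]_+:=\max(b,0)$.

\begin{cor}[{\cite[Section 5.4]{C2}}]
For every seed $\s$, the vectors $m_j$ form a basis of $\mathbb{Z}^N$. Inside the hyperplane $\langle h,\cdot\rangle=1$, the vector $n_j$ is an inner normal to the facet of $\Delta_{\s}$ opposite to the $j$th vertex.
\end{cor}

\begin{proof}
For $\s^{\bw}$, Theorem~\ref{main} says that $m_k=\sum_{j\leq k,\,i_j=i_k}\varepsilon_j$. This is a basis, with dual basis $(\varepsilon_j-\varepsilon_{j_+})_j$.

Suppose that $(m_j)$ is a basis for some seed, with dual basis $(u_j)$. The two monomials in the exchange relation at $k$ then have distinct images under $\Psi$, so
$$m_k'=-m_k+\sum_i[\eta_kb_{ik}]_+\,m_i .$$
The mutated family is again a basis, and its dual basis is obtained from $(u_j)$ by the rule \eqref{mutation}. By induction, $n_j=\pi(u_j)$ for every seed. The form $\langle u_j,\cdot\rangle$ is positive at the $j$th vertex and zero at the others. On the hyperplane it differs from $\langle n_j,\cdot\rangle$ by a constant.
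\end{proof}

\subsection{The colored hook formula}

The proof in \cite{C2} integrates over the cones spanned by the $\Delta_{\s}$, starting from the fact that in finite cluster type the cluster monomials form a basis. Comparing Hilbert series is quicker and requires no ordering.

\begin{prop}[{\cite[Section 6]{C2}}]
If $\mathcal{A}$ has finitely many seeds, counted up to relabeling, then
$$\prod_{k=1}^N\frac1{\beta_k}=\sum_{\s}\ \prod_{x\in\s}\frac1{\wt(x)}$$
as rational functions of the $\alpha_i$. Here $x$ runs over the $N$ cluster variables of $\s$.
\end{prop}

\begin{proof}
The algebra $\mathcal{A}$ is a polynomial ring on generators of weights $\beta_1,\ldots,\beta_N$ \cite{GLS1}. In finite cluster type, the cluster monomials, frozen variables included, form a linear basis of $\mathcal{A}$ \cite[Theorem 4.3.1]{INT}. Give the $\alpha_i$ positive real values and group the cluster monomials by their supports. For $t>0$ we obtain
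$$\prod_{k=1}^N\frac1{1-\exp(-t\beta_k)}=\sum_F\ \prod_{x\in F}\frac1{\exp(t\wt(x))-1},$$
where $F$ runs over the finitely many sets contained in a cluster. Multiply by $t^N$ and let $t\to0$. Only the sets with $N$ elements, that is the clusters, contribute to the limit.
\end{proof}

\end{document}
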